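\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\begin{frontmatter}
\title{Unique Steady Edge States and Their Preparation Times in Trapped
Ultracold Atom Systems of Arbitrary Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ bosonic atoms in an array of $2L+1$ traps, driven by Raman
lasers and damped by a background Bose-Einstein condensate (BEC). We show that
the recently proposed balanced drive does not produce a unique steady edge
state. We then prove that an unbalanced drive does, for every $N$, every $L$
and every initial state. If all traps emit into one collective channel, the
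steady state is a pure edge condensate, but its preparation time is exponential
in $L$ at fixed filling. If the emitted excitations distinguish the traps, the
mean number of atoms outside the edge trap is bounded independently of $N$ and
$L$, the Liouvillian gap is bounded below uniformly, and the worst-case
preparation time is of order $L+\ln N$, with matching upper and lower bounds.
This holds for arbitrary density-density interactions and trap offsets, and for
coherent tunnelling below half the dissipative bias. With uniform rates, no
tunnelling and $\ln N=o(L)$, convergence occurs abruptly at the time $L$
divided by the bias.
\end{abstract}
\end{frontmatter}

\section{Introduction}

A suitably engineered environment can steer a many-body system into a chosen
state from any initial condition (\cite{diehl,kraus,verstraete}). For ultracold
atoms, this can be done by exciting the atoms with Raman lasers and letting them
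decay by emitting Bogoliubov excitations into a BEC (\cite{diehl}). Such a
scheme is useful only if its steady state is unique and is reached in a time
that grows moderately with the size of the system.

Caballar (\cite{caballar}) recently proposed that this mechanism collects all
the atoms of a one-dimensional trap array at one of its edges. The proposal
rests on a calculation showing that the populations have zero time derivative
in an edge Fock state, and on numerical solutions for five and seven traps. In
those solutions the selected edge depends on the initial populations. Neither a
proof of convergence nor a bound on the preparation time is given.

Accumulation at an edge is also the signature of the Liouvillian skin effect.
Haga et al.\ (\cite{haga}) argued, and confirmed numerically for one particle,
that biased incoherent hopping gives a nonzero gap together with a relaxation
time proportional to the length. They left open the many-body problem with
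coherent tunnelling. For many bosons, this dynamics has been studied by
mean-field and numerical methods (\cite{garbe,longhi}). Exact many-body results
include a Bethe-ansatz solution (\cite{mao}), the cutoff of the classical
asymmetric exclusion process (\cite{labbe}), and the degenerate steady states
of a collective directed hopping operator (\cite{halati}). Without tunnelling,
the bosonic populations follow the asymmetric inclusion process, whose
stationary law is known to condense at the edge (\cite{grv}). We know of no
earlier proof, even in that classical case, of a gap uniform in $N$ and $L$ at
general bias, or of the order of the mixing time.

In this paper, we prove that unique steady edge states emerge once the two legs
of each Raman transition are driven unequally. Theorem~\ref{thm:coll} keeps the
collective emission of Ref.~\cite{caballar}. It establishes uniqueness, and
shows that the preparation is exponentially slow. Theorem~\ref{thm:main}, our
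main result, concerns emission that distinguishes the traps. It gives uniqueness,
localization, a uniform gap and the exact order of the preparation time for
interacting bosons with coherent tunnelling.

\section{General Description of the Trap Array}

We use the geometry of Ref.~\cite{caballar}. The atoms occupy the ground levels
of $L+1$ traps, a distance $2x_a$ apart and labelled $j=0,\dots,L$, with
annihilation operators $a_j$ and occupations $n_j=a_j^\dagger a_j$. Between
traps $j-1$ and $j$ lies an auxiliary trap, and we call this link bond $j$. An
excited level of the auxiliary trap is coupled to each neighbor by one Raman
leg, and decays into either neighbor by emitting into the BEC.

After the excited levels are eliminated, the Hilbert space is spanned by the
Fock states $\ket{n}=\ket{n_0,\dots,n_L}$ with $\sum_jn_j=N\geq1$. Its
dimension is $d=\binom{N+L}{L}$. The left edge state proposed in
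Ref.~\cite{caballar} is
\begin{equation}
\ket{F}=\ket{N,0,\dots,0},\qquad P_F=\ket{F}\bra{F}.
\end{equation}
All statements for the right edge follow by the reflection $j\to L-j$.

We set $\hbar=1$ and
$\cD[c]\rho=c\rho c^\dagger-\frac12\{c^\dagger c,\rho\}$. We write $\rho_t$ for
the state evolved from $\rho$, and $\av{Y}_t=\Tr(Y\rho_t)$. When there is a
unique steady state $\rho_{SS}$, the preparation time, or mixing time, is
\begin{equation}
t_{\rm mix}(\eta)=\inf\{t\geq0:D(t)\leq\eta\},\qquad
D(t)=\max_\rho\tfrac12\|\rho_t-\rho_{SS}\|_1 .
\end{equation}
Trace distances do not increase under Lindblad evolution, so $D(t)$ is
non-increasing. We will also use the Fuchs--van de Graaf inequality
(\cite{fuchs}),
\begin{equation}
\tfrac12\|\rho-\sigma\|_1\leq
\left(1-\|\rho^{1/2}\sigma^{1/2}\|_1^2\right)^{1/2}.
\label{fvdg}
\end{equation}

\section{Master Equations for the Driven-Dissipative Dynamics}

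The equations in this section rest on adiabatic elimination and on the
Born-Markov and secular approximations. Our theorems are exact statements about
these equations. We do not estimate the errors of the approximations that lead
to them.

\subsection{Collective Emission}

Let $q\geq0$ be the ratio of the Rabi frequencies of the left and right legs.
Adiabatic elimination replaces the excited mode of bond $j$ by a multiple of
$\epsilon_j(a_j+qa_{j-1})$, where $\epsilon_j>0$ and $\epsilon_1=1$. In the
long-wavelength limit this mode, which has odd parity, decays into
$a_j^\dagger-a_{j-1}^\dagger$. The jump operator is therefore
\begin{equation}
c_q=\sum_{j=1}^L\epsilon_j(a_j^\dagger-a_{j-1}^\dagger)(a_j+qa_{j-1}).
\end{equation}
A reservoir at zero temperature only absorbs excitations, so that
\begin{equation}
\dot\rho=\gamma\,\cD[c_q]\rho,\qquad\gamma>0.
\label{coll}
\end{equation}

Ref.~\cite{caballar} treats the balanced case $q=1$. The equation obtained there
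is $\dot\rho=2\gamma(\cD[c_1]-\cD[c_1^\dagger])\rho$, plus commutators whose
coefficients oscillate with zero mean. It contains a negative rate, and $P_F$ is
not a stationary solution of it. To see this, let
$\ket{F'}=\ket{N-1,1,0,\dots,0}$. Then
\[
c_1\ket F=-N\ket F+\sqrt N\ket{F'},\qquad
c_1^\dagger\ket F=-N\ket F-\sqrt N\ket{F'},
\]
and $\bra{F'}[c_1^\dagger,c_1]\ket F=2\sqrt N(2-\epsilon_2)$. Hence
\begin{equation}
\bra{F'}\left(\cD[c_1]P_F-\cD[c_1^\dagger]P_F\right)\ket F
=-\sqrt N\,(2N+2-\epsilon_2),
\end{equation}
which is nonzero for the values $\epsilon_2\leq1$ used there.

Removing the negative rate is not enough. For $q=1$, the condensate
$(\sum_j(-1)^ja_j^\dagger)^N\ket{\rm vac}$ is a steady state of
Eq.~(\ref{coll}), and its density is uniform. We therefore unbalance the legs.

\subsection{Resolved Emission}

Now retain the phases $e^{\pm ikx}$ of the emitted excitations, and give the
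legs slightly different Raman frequencies, so that the secular approximation
removes the cross terms between legs. The leg of bond $j$ attached to trap
$l\in\{j-1,j\}$ gives the two jump operators
$(a_j^\dagger-e^{\pm2ikx_a}a_{j-1}^\dagger)a_l$, one for each direction of
emission. In the sum of their dissipators, the interference between the two
final traps is proportional to $\cos(2kx_a)$. We take the Raman frequencies
close to the value at which $2kx_a=\pi/2$, and drop this term. Each leg then
contributes an incoherent hop and a dephasing term, with equal rates.

With $h_j=a_{j-1}^\dagger a_j$, the resulting equation belongs to the family
\begin{align}
\dot\rho=\cL\rho&=-i[H,\rho]
+\sum_{j=1}^L\left(\Gamma_j^-\cD[h_j]+\Gamma_j^+\cD[h_j^\dagger]\right)\rho
+\sum_{j=0}^L\kappa_j\cD[n_j]\rho,\label{res}\\
H&=\sum_{j=1}^L\left(J_jh_j+\bar J_jh_j^\dagger\right)+U(n_0,\dots,n_L).
\nonumber
\end{align}
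All rates are nonnegative. We have allowed for complex tunnelling amplitudes
$J_j$, and for an arbitrary real function $U$ that describes interactions and
trap offsets. In the realization above, $\kappa_0=\Gamma_1^+$. The family
contains the bosonic model of Ref.~\cite{haga}, and other realizations of its
hopping terms are discussed in Refs.~\cite{haga,garbe}.

\section{Steady Edge State under Collective Emission}

The candidate steady state of Eq.~(\ref{coll}) is the normalized edge condensate
\begin{equation}
\ket\Psi\propto\Big(\sum_{j=0}^L(-q)^ja_j^\dagger\Big)^N\ket{\rm vac},
\end{equation}
whose density is proportional to $q^{2j}$. For $q=0$ it equals $\ket F$. We
denote by $\ket\chi\propto(\sum_ja_j^\dagger)^N\ket{\rm vac}$ the normalized
uniform condensate, and we put $Q=1-\ket\Psi\bra\Psi$ and $c=c_q$.

\begin{theorem}\label{thm:coll}
Let $0\leq q<1$ and $1=\epsilon_1\geq\dots\geq\epsilon_L>0$. For all $N$ and
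$L$, every initial state converges to $\ket\Psi\bra\Psi$ under
Eq.~(\ref{coll}). Starting from $\ket\chi$, the mean number of emitted
excitations is exactly $d-1$. Moreover,
\begin{equation}
t_{\rm mix}(1/4)\geq\frac{3}{64\gamma N^2}\left[\binom{N+L}{L}-1\right].
\label{slow}
\end{equation}
\end{theorem}

\subsection{Demonstration that $\ket\Psi$ attracts every initial state}

We follow the strategy of Ref.~\cite{kraus}, which is to find the dark states
and then exclude any other invariant subspace. For a matrix $X$, write
$\widehat X=\sum_{ij}X_{ij}a_i^\dagger a_j$. Putting $X$ in triangular form
shows that the eigenvalues of $\widehat X$, with multiplicity, are the sums of
$N$ eigenvalues of $X$, repetitions allowed.

\emph{The kernel of $c$.} We have $c=\widehat C$, where
\[
C=\sum_{j=1}^L\epsilon_j(e_j-e_{j-1})(e_j+qe_{j-1})^T
\]
and $e_0,\dots,e_L$ is the standard basis. The spectrum of $C$ consists of $0$
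and the spectrum of the $L\times L$ matrix with entries
\[
\epsilon_j(e_j+qe_{j-1})^T(e_k-e_{k-1})
=\epsilon_j\left[(1-q)\delta_{jk}-\delta_{k,j+1}+q\delta_{k,j-1}\right].
\]
For $q=0$ this matrix is triangular. For $q>0$, a diagonal similarity turns it
into $(1-q)\,{\rm diag}(\epsilon_j)$ plus a real antisymmetric matrix. In both
cases its eigenvalues have positive real parts. Thus $0$ is a simple eigenvalue
of $c$. By inspection, $\ker c$ is spanned by $\ket\Psi$ and $\ker c^\dagger$ by
$\ket\chi$.

\emph{Irreducibility.} We claim that no proper nonzero subspace is invariant
under both $c$ and $c^\dagger$. Put $\epsilon_0=\epsilon_{L+1}=0$. The matrix
$A=(C+qC^T)/(1+q)$ is upper bidiagonal, with
\[
A_{jj}=p_j=\epsilon_j-q\epsilon_{j+1},\qquad
A_{j-1,j}=s_j=-(1-q)\epsilon_j\neq0 .
\]
Since $p_0\leq0<p_j$ for $j\geq1$, the eigenvalue $Np_0$ of $\widehat A$ is
simple, with eigenvector $\ket F$. The orthogonal projector onto an invariant
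subspace commutes with $\widehat A$. So $\ket F$ lies in the subspace or in its
orthogonal complement, which is also invariant. It suffices to show that an
invariant subspace containing $\ket F$ is the whole space.

Let $r_j=p_j-p_{j-1}$. Then $r_1=1+q(1-\epsilon_2)\geq1$, whereas
$r_j\leq q(\epsilon_j-\epsilon_{j+1})<1$ for $j\geq2$. The matrix
$X=[A,A^T]-r_1A^T$ is tridiagonal, with $X_{j,j-1}=(r_j-r_1)s_j$. This entry
vanishes only for $j=1$, so $Xe_0=X_{00}e_0$. Define $Z_1=A^T$ and
$Z_{k+1}=[X,Z_k]$. Then
\[
Z_ke_0=(X-X_{00})^{k-1}A^Te_0 ,
\]
and for $k\leq L$ the last nonzero component of this vector is the one along
$e_k$. By the inverse function theorem, the vectors
$\phi=e^{t_0}e^{t_1Z_1}\cdots e^{t_LZ_L}e_0$, with complex $t_k$, cover an open
subset of $\mathbb C^{L+1}$. The subspace is invariant under every
$\widehat Z_k$, so it contains all the condensates $\phi^{\otimes N}$. These
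span the whole space, because a polynomial that vanishes on an open set is zero.

\emph{Convergence.} Since $c=cQ$, the operator $\sigma_t=Q\rho_tQ$ obeys the
closed equation $\dot\sigma=\gamma Q(\cD[c]\sigma)Q$. Its trace has derivative
$-\gamma\bra\Psi c\sigma c^\dagger\ket\Psi\leq0$. Suppose that this trace does
not tend to zero. A limit point of the time averages of $\sigma_t$ is then a
nonzero stationary solution $\sigma\geq0$. It satisfies
$\bra\Psi c\sigma c^\dagger\ket\Psi=0$, and hence $\cD[c]\sigma=0$.

Let $\mathcal W$ be the support of $\sigma$, and let $\varphi\perp\mathcal W$.
The identity $\bra\varphi\cD[c]\sigma\ket\varphi=0$ gives
$\sigma c^\dagger\varphi=0$. The identity $(\cD[c]\sigma)\varphi=0$ then gives
$\sigma c^\dagger c\varphi=0$. So $\mathcal W$ is invariant under $c$ and
$c^\dagger c$. As $\mathcal W\perp\Psi$, the operator $c$ is injective on
$\mathcal W$. Therefore $c\mathcal W=\mathcal W$ and
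$c^\dagger\mathcal W=c^\dagger c\mathcal W\subset\mathcal W$, which contradicts
irreducibility. Thus $\sigma_t\to0$, that is, $\rho_t\to\ket\Psi\bra\Psi$.

\subsection{Demonstration that $\ket\Psi$ emerges slowly}

For an invertible jump operator, $(c^\dagger c)^{-1}$ is known to be stationary
(\cite{puri}). Here we use the inverse $\Sigma$ of $c^\dagger c$ on the range of
$Q$, extended by zero. The operator $c\Sigma c^\dagger$ is the projector onto
the range of $c$, which is $1-\ket\chi\bra\chi$. Since $c^\dagger c\Sigma=Q$,
\[
Q(\cD[c]\Sigma)Q=-Q\ket\chi\bra\chi Q .
\]
All solutions of the equation for $\sigma_t$ decay, so integration gives, for
the initial state $\ket\chi$,
\begin{equation}
\gamma\int_0^\infty\sigma_t\,dt=\Sigma,\qquad
\gamma\int_0^\infty\av{c^\dagger c}_t\,dt=\Tr Q=d-1 .
\end{equation}
The second quantity is the mean number of emissions. It is an analogue of the
quantized return time of unital channels (\cite{sinkovicz}).

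Since $\|c\|\leq N\|C\|\leq4N$, we obtain
$\int_0^\infty\Tr\sigma_t\,dt\geq(d-1)/(16\gamma N^2)$. On the other hand,
$\Tr\sigma_t$ falls by a factor of at least $4$ in every interval of length
$t_{\rm mix}(1/4)$. The same integral is thus at most
$\frac43t_{\rm mix}(1/4)$. This proves Eq.~(\ref{slow}). \qed

\section{Steady Edge State under Resolved Emission}

We now turn to Eq.~(\ref{res}). We assume that there are constants $u$ and $w$
such that
\begin{equation}
\Gamma_j^--|J_j|\;\geq\;u\;>\;w\;\geq\;\Gamma_j^++|J_j|
\qquad\text{for all }j .
\label{bias}
\end{equation}
For a uniform array, this means $2|J|<\Gamma^--\Gamma^+$. Fix $z>1$ with
$wz<u$, and define
\begin{equation}
v=u-w,\qquad\lambda=(z-1)\Big(\frac uz-w\Big),\qquad
B=\frac{uw}{v(u-wz)} .
\end{equation}

\begin{theorem}\label{thm:main}
Assume Eq.~(\ref{bias}). Assume also that either $\kappa_0\geq\kappa$ for a
constant $\kappa>0$, or $B<1/4$. Then the following hold for all $N$, $L$
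and $U$.
\begin{enumerate}
\item[(i)] Eq.~(\ref{res}) has a unique steady state, and
\begin{equation}
\sum_{j=1}^Lz^{j-1}\Tr(n_j\rho_{SS})\leq B .
\label{loc}
\end{equation}
In particular, $\rho_{SS}=P_F$ if $w=0$.
\item[(ii)] There are $C,\Delta>0$, depending only on $u,w,z,\kappa$, such that
every nonzero eigenvalue of $\cL$ has real part at most $-\Delta$, and
\begin{equation}
D(t)\leq Ce^{-\Delta(t-t_*)},\qquad t_*=\frac{L\ln z+\ln N}{\lambda}.
\label{upper}
\end{equation}
\item[(iii)] Suppose further that $\Gamma_j^-+|J_j|\leq u'$ and
$\Gamma_j^+-|J_j|\geq w'\geq-w$ for all $j$, and put $v'=u'-w'$. Then for
$L\geq2$,
\begin{equation}
C^{-1}(L+\ln N)-C\leq t_{\rm mix}(1/4)\leq C(L+\ln N),
\label{order}
\end{equation}
where $C$ may also depend on $u'$ and $w'$. If $L\to\infty$ with $\ln N=o(L)$,
then for every $\eta\in(0,1)$,
\begin{equation}
\frac1{v'}\leq\liminf\frac{t_{\rm mix}(\eta)}L
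\leq\limsup\frac{t_{\rm mix}(\eta)}L\leq\frac1v .
\label{sharp}
\end{equation}
\end{enumerate}
\end{theorem}

For a uniform array, we can take $v=\Gamma^--\Gamma^+-2|J|$ and
$v'=\Gamma^--\Gamma^++2|J|$. At $J=0$ the bounds in Eq.~(\ref{sharp}) coincide.
The distance $D(t)$ then falls from $1$ to $0$ within a window $o(L)$ around the
time $L/(\Gamma^--\Gamma^+)$, which is the cutoff phenomenon.

In the rest of this section, $C$ denotes positive constants that do not depend
on $N$, $L$ or $U$.

\subsection{Demonstration that steady states are localized at the edge}

We identify a real function $Y(n)$ with the corresponding diagonal operator. We
call $Y$ increasing if moving an atom one trap to the right never lowers it, and
decreasing if $-Y$ is increasing. Let $G$ be the classical generator in which an
atom crosses bond $j$ to the left at total rate $un_j(1+n_{j-1})$, and to the
right at total rate $wn_{j-1}(1+n_j)$. Let $G'$ be the same difference operator
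with $u',w'$ in place of $u,w$, where $w'$ may be negative.

\begin{lemma}\label{lem:comp}
If $Y$ is increasing, then $\cL^\dagger Y\leq GY$ as operators. Under the
assumptions of part (iii), also $\cL^\dagger Y\geq G'Y$. Both inequalities are
reversed if $Y$ is decreasing.
\end{lemma}

\begin{proof}
The terms $U$ and $\cD[n_j]$ do not contribute. The remainder of
$\cL^\dagger Y$ is a sum over pairs $(n,n')$, where $n'$ results from $n$ by a
left move across some bond $j$. Put $m=n_j(1+n_{j-1})\geq1$, so that
$h_j\ket n=\sqrt m\ket{n'}$. The pair contributes $Y(n)-Y(n')\geq0$ times
\[
m\left(-\Gamma_j^-\ket n\bra n+\Gamma_j^+\ket{n'}\bra{n'}\right)
+\sqrt m\left(iJ_j\ket{n'}\bra n+{\rm h.c.}\right).
\]
Since $\sqrt m\leq m$, the last term lies between
$\pm|J_j|m(\ket n\bra n+\ket{n'}\bra{n'})$. Summing over the pairs proves the
claim.
\end{proof}

A Lyapunov function that is linear in the occupations would contain a source
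term of order $N$, due to atoms leaving the edge trap. We avoid this by
weighting that trap logarithmically. Let $\Lambda(k)=\sum_{i=1}^k1/i$, and
define
\[
E=\Lambda(N)-\Lambda(n_0),\qquad V=\sum_{j\geq1}(z^{j-1}-1)n_j,\qquad
M=\sum_{j\geq1}z^{j-1}n_j .
\]
Both $E$ and $V$ are increasing and nonnegative. The increments of $\Lambda$
cancel the Bose enhancement factors of trap $0$, so that
\begin{equation}
GE=-un_1+w(1+n_1)\mathbf 1_{n_0>0}\leq-vn_1+w .
\label{GE}
\end{equation}
For $V$, the quadratic terms have a favorable sign:
\begin{align}
GV&=(z-1)\sum_{j=2}^Lz^{j-2}\left(wn_{j-1}-un_j-vn_{j-1}n_j\right)\nonumber\\
&\leq w(z-1)n_1-\lambda(M-n_1).
\end{align}
Put $K=u(1-1/z)/v$ and $W=V+KE$. We have $Kv=w(z-1)+\lambda$, $Kw=\lambda B$ and
$0<K<1$. Since $E\leq N-n_0=M-V$, we also have $W\leq M$.
Lemma~\ref{lem:comp} now gives
\begin{equation}
\cL^\dagger W\leq-\lambda(M-B)\leq-\lambda(W-B).
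\label{drift}
\end{equation}
A steady state exists because the dimension is finite. Taking the expectation of
Eq.~(\ref{drift}) in any steady state proves Eq.~(\ref{loc}). For an arbitrary
initial state, integration of Eqs.~(\ref{drift}) and (\ref{GE}) gives
\begin{gather}
\av W_t\leq e^{-\lambda t}\av W_0+B(1-e^{-\lambda t}),\label{Wt}\\
\int_0^t\av M_s\,ds\leq\frac{\av W_0}\lambda+Bt,\qquad
\int_0^t\av{n_1}_s\,ds\leq\frac{\av E_0+wt}v .\label{ints}
\end{gather}

\subsection{Demonstration that $\ket F$ is populated within a fixed time}

Let $T=2/v$, and let $N_2=\sum_{j\geq2}n_j$ count the atoms beyond trap $1$.

\begin{lemma}\label{lem:pop}
Every initial state satisfies
$\av{P_F}_{2T}\geq\exp[-C(1+\av W_0)]$.
\end{lemma}

\begin{proof}
Suppose that $Y_s$, $0\leq s\leq T$, is a family of decreasing functions with
$(G-\partial_s)Y_s\geq-\omega Y_s$. Differentiating $\av{Y_{T-t}}_{t_0+t}$ and
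using Lemma~\ref{lem:comp}, we find
\begin{equation}
\av{Y_0}_{t_0+T}\geq e^{-\omega T}\av{Y_T}_{t_0}.
\label{sub}
\end{equation}
We apply this twice. Put $p=v/(2u)$ and $b=w/(vp)$.

\emph{Emptying trap $1$.} When $N_2=0$, the moves of $G$ across bond $1$ make
$n_1$ a birth-death chain $k(t)$ on $\{0,\dots,N\}$. Its rates are $um_k$ for
$k+1\to k$ and $wm_k$ for $k\to k+1$, where $m_k=(k+1)(N-k)\geq N$ for
$0\leq k<N$.

The function $\sum_{i<k}1/m_i\leq1$ has drift at most $-v$ for $k\geq1$. The
mean time to reach $0$ is thus at most $1/v$, and $0$ is reached by time $T$
with probability at least $1/2$. For $w>0$ the chain is reversible with weights
$(w/u)^k$. Started at $0$, its probability of being at $0$ is therefore always
at least the stationary one, which is at least $v/u$. For $w=0$ it stays at $0$.
Hence $\mathbb P_k(k(T)=0)\geq p$ for every starting point $k$. Define
\[
g_s(k)=\mathbb E_k\Big[e^{-w\int_0^sk(t)dt}\,\mathbf 1_{k(s)=0}\Big].
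\]
Eq.~(\ref{GE}) gives $\mathbb E_k\int_0^Tk(t)\,dt\leq(E+wT)/v$, with $E$
evaluated at $n_0=N-k$. Jensen's inequality, conditional on $k(T)=0$, then
yields
\[
g_T(k)\geq p\,e^{-b(E+wT)} .
\]
Two copies of a birth-death chain can be coupled so that they remain ordered,
so $g_s(k)$ is non-increasing in $k$. Thus $Y_s=\mathbf 1_{N_2=0}\,g_s(n_1)$ is
decreasing, and $Y_0=P_F$.

Under $G$, the set $N_2=0$ is left at rate at most $wn_1$. The Feynman-Kac
equation for $g_s$ therefore gives $(G-\partial_s)Y_s\geq0$ on this set. Outside
the set, the same inequality holds because $Y_s$ vanishes there and is
nonnegative everywhere. By Eq.~(\ref{sub}),
\begin{equation}
\av{P_F}_{2T}\geq p\,e^{-bwT}\av{e^{-bE}\mathbf 1_{N_2=0}}_T .
\label{stepA}
\end{equation}

\emph{Emptying the other traps.} Consider a single walker on $\{1,\dots,L\}$
with left rate $u$ and right rate $w$. Let $y_j(s)$ be the probability that,
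started at $j$, it has reached $1$ by time $s$. Then
$1=y_1\geq y_2\geq\cdots$, so that the new family
\[
Y_s=e^{-bE}\prod_{j\geq2}y_j(s)^{n_j}
\]
is decreasing, with $Y_0=e^{-bE}\mathbf 1_{N_2=0}$.

Let $s>0$. Bond $1$ changes only the first factor. By $e^{-x}\geq1-x$ and
Eq.~(\ref{GE}), it contributes at least $b(vn_1-w)$ to $GY_s/Y_s$. With
$r=y_{j-1}/y_j\geq1$, bond $j\geq2$ contributes
\[
un_j(r-1)+wn_{j-1}(r^{-1}-1)+n_{j-1}n_j(r-1)(u-w/r).
\]
The last term is nonnegative. By the backward equation of the walker, the other
terms sum to at least $\partial_sY_s/Y_s-wn_1$. Since $bv\geq w$, we obtain
$(G-\partial_s)Y_s\geq-bwY_s$. Eqs.~(\ref{sub}) and (\ref{stepA}) now give
\[
\av{P_F}_{2T}\geq p\,e^{-2bwT}\av{Y_T}_0 .
\]
Finally, $y_j(T)\geq e^{-(u+w)T}(uT)^{j-1}/(j-1)!$, so that
$-\ln y_j(T)\leq C(z^{j-1}-1)$ for $j\geq2$. Hence $Y_T\geq e^{-CW}$, and
Jensen's inequality completes the proof.
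\end{proof}

\subsection{Demonstration that localized states lose their distinguishability}

Two quantum states can both populate $\ket F$ and still be orthogonal, so
Lemma~\ref{lem:pop} does not yet give a contraction. We must also remove the
coherences between $\ket F$ and the other Fock states. The tunnelling term that
creates them has matrix elements of order $\sqrt N$, so a bound by its norm
would not be uniform.

\begin{lemma}\label{lem:local}
Let $R=4B+1$. There are $T_1>0$ and $\nu\in(0,1)$, depending only on
$u,w,z,\kappa$, such that $\frac12\|\rho_{T_1}-\sigma_{T_1}\|_1\leq1-\nu$ for
all states with $\Tr W\rho\leq R$ and $\Tr W\sigma\leq R$.
\end{lemma}

\begin{proof}
Suppose first that $B<1/4$. Since $1-P_F\leq M$, Eq.~(\ref{fvdg}) and the
triangle inequality through $P_F$ give
$\frac12\|\rho_t-\sigma_t\|_1\leq[2\Tr M(\rho_t+\sigma_t)]^{1/2}$. By
Eq.~(\ref{ints}), the right side is at most $[4B+4R/(\lambda T_1)]^{1/2}$ at
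some $t\leq T_1$. This is less than $1$ if $T_1$ is large enough, and the
distance cannot increase afterwards.

Suppose now that $\kappa_0\geq\kappa$. Write
\[
\cL=\cL_0-i[H_1,\cdot\,]+\kappa\cD[n_0],\qquad
H_1=J_1h_1+\bar J_1h_1^\dagger .
\]
The Lindblad generator $\cL_0$ commutes with the rotations
$\mathcal Z_\phi\rho=e^{i\phi n_0}\rho e^{-i\phi n_0}$.

\emph{Step 1: removing the tunnelling on bond $1$.} Let $\mathcal T$ be the
evolution under $\cL_0-i[H_1,\cdot\,]$ for a time $\tau$, where we allow $J_1$
to have a piecewise constant phase. We claim that, for every state $\varrho$,
\begin{equation}
\tfrac12\|\mathcal T\varrho-e^{\tau\cL_0}\varrho\|_1\leq\delta,\qquad
\delta=w\sqrt{\tau/u}.
\label{zeno}
\end{equation}
We use a two-sided master equation, a device from quantum hypothesis testing
(\cite{molmer}). Put $\ell=(\Gamma_1^-)^{1/2}h_1$ and
$\zeta=i\bar J_1/(\Gamma_1^-)^{1/2}$. Then
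$\bar\zeta\ell-\zeta\ell^\dagger=-iH_1$, and so
$\cD[\ell+\zeta]=\cD[\ell]-\frac i2[H_1,\cdot\,]$.

Let the Hamiltonian and jump operators of $\cL_0$ act identically on the direct
sum of two copies of the Hilbert space. Then replace the jump operator $\ell$ by
${\rm diag}(\ell,\ell+\zeta)$, and add ${\rm diag}(0,H_1/2)$ to the Hamiltonian.
Evolve the positive block matrix whose four blocks all equal $\varrho$. It
remains positive, and its diagonal blocks become
$\varrho_1=e^{\tau\cL_0}\varrho$ and $\varrho_2=\mathcal T\varrho$. Its lower
left block $X$ satisfies
\begin{align*}
\frac d{dt}\Tr X
&=\Tr\Big[\Big(-\tfrac i2H_1+\ell^\dagger(\ell+\zeta)
-\tfrac12(\ell+\zeta)^\dagger(\ell+\zeta)
-\tfrac12\ell^\dagger\ell\Big)X\Big]\\
&=-\tfrac12|\zeta|^2\Tr X .
\end{align*}
Positivity implies $X=\varrho_2^{1/2}O\varrho_1^{1/2}$ with $\|O\|\leq1$. Hence
$\|\varrho_1^{1/2}\varrho_2^{1/2}\|_1\geq e^{-|\zeta|^2\tau/2}$. Since
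$|\zeta|^2\leq w^2/u$, Eq.~(\ref{fvdg}) gives Eq.~(\ref{zeno}).

\emph{Step 2: randomizing the phase of the edge trap.} The map
$e^{s\kappa\cD[n_0]}$ is the average of $\mathcal Z_\phi$ over a centered
Gaussian $\phi$ of variance $\kappa s$. Apply the Lie-Trotter formula to
$e^{\tau\cL}$ and move all the rotations to the left. This changes only the
phase of $J_1$ in each step. Every Trotter approximant is thus an average of
maps $\mathcal Z_\phi\mathcal T$, where the random map $\mathcal T$ obeys
Eq.~(\ref{zeno}) and the total phase $\phi$ is Gaussian with variance
$\kappa\tau$. Rotations preserve populations, so the populations of $\ket F$ in
$e^{\tau\cL}\varrho$ and $e^{\tau\cL_0}\varrho$ differ by at most $\delta$.

The density of $\phi$ modulo $2\pi$ is at least $a/(2\pi)$, where $a\in(0,1)$
depends only on $\kappa\tau$. The average therefore splits into a part of weight
$a$, in which $\phi$ is uniform modulo $2\pi$, and a remainder of weight $1-a$.
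By Eq.~(\ref{zeno}), the normalized first part maps $\varrho$ to within trace
distance $\delta$ of $\Pi e^{\tau\cL_0}\varrho$. Here $\Pi$ is the uniform
average of $\mathcal Z_\phi$, which deletes the coherences between different
values of $n_0$. Since $\ket F$ is the only Fock state with $n_0=N$, every
state $\varrho'$ satisfies $\Pi\varrho'\geq\bra F\varrho'\ket F\,P_F$.

\emph{Step 3: the contraction.} By Eq.~(\ref{Wt}), the expectation of $W$ in
$\rho_t$ and $\sigma_t$ never exceeds $R$. By Lemma~\ref{lem:pop}, both states
populate $\ket F$ with probability at least $\alpha=e^{-C(1+R)}$ at all times
$t\geq2T$. Choose $\tau>0$ with $\delta\leq\alpha/6$, and put $T_1=2T+\tau$.
Then $\Pi e^{\tau\cL_0}\rho_{2T}$ and $\Pi e^{\tau\cL_0}\sigma_{2T}$ both
dominate $(\alpha-\delta)P_F$, so their trace distance is at most
$1-\alpha+\delta$. Using Step 2 and passing to the Trotter limit, we obtain
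\[
\tfrac12\|\rho_{T_1}-\sigma_{T_1}\|_1\leq(1-a)+a(1-\alpha+3\delta)
\leq1-a\alpha/2 .\qedhere
\]
\end{proof}

\subsection{Demonstration that the steady state is unique and the gap is uniform}

We adapt to density matrices the proof of Harris' ergodic theorem given by
Hairer and Mattingly (\cite{hairer}). For $\beta>0$, let $S=(1+\beta W)^{1/2}$
and $\|X\|_\beta=\|SXS\|_1\geq\|X\|_1$. Since $(S-1)^2\leq\beta W$, the
Cauchy-Schwarz inequality gives, for any state with $\Tr W\varrho\leq R$,
\begin{align}
\|S\varrho S-\varrho\|_1&\leq\|(S-1)\varrho S\|_1+\|\varrho(S-1)\|_1\nonumber\\
&\leq\sqrt{\beta R}\left(\sqrt{1+\beta R}+1\right).
\label{weight}
\end{align}
Fix $\beta$ so small that the right side is at most $\nu/2$.

Let $X\neq0$ be Hermitian and traceless. Split $SXS$ into its positive and
negative parts, and multiply each part by $S^{-1}$ on both sides. After
rescaling $X$, this gives two states with
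\[
X=\rho-\sigma,\qquad\|X\|_\beta=2+\beta s,\qquad s=\Tr W(\rho+\sigma).
\]
If $s\leq R$, then Lemma~\ref{lem:local} and Eq.~(\ref{weight}) give
\[
\|e^{T_1\cL}X\|_\beta\leq2(1-\nu)+\nu\leq(1-\nu/2)\|X\|_\beta .
\]
If $s>R$, then $2B<s/2$, and Eq.~(\ref{Wt}) gives
\begin{align*}
\|e^{T_1\cL}X\|_\beta&\leq2+\beta s-\tfrac12(1-e^{-\lambda T_1})\beta s\\
&\leq\left[1-\frac{(1-e^{-\lambda T_1})\beta R}{2(2+\beta R)}\right]\|X\|_\beta .
\end{align*}
So $\|e^{T_1\cL}X\|_\beta\leq e^{-\Delta T_1}\|X\|_\beta$, where $\Delta>0$
depends only on $u,w,z,\kappa$. We iterate, and use contraction of the trace
norm for the last incomplete interval. The result is
\begin{equation}
\|e^{t\cL}X\|_1\leq e^{-\Delta(t-T_1)}\|X\|_\beta .
\label{contract}
\end{equation}

Applied to the difference of two steady states, Eq.~(\ref{contract}) proves
uniqueness. An eigenoperator of $\cL$ with nonzero eigenvalue is traceless, and
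applying Eq.~(\ref{contract}) to its Hermitian and anti-Hermitian parts proves
the gap. Finally, $W\leq Nz^L$, so Eq.~(\ref{Wt}) gives $\av W_{t_*}\leq1+B$ for
every initial state. Thus $\|\rho_{t_*}-\rho_{SS}\|_\beta\leq2+\beta(1+2B)$,
which proves Eq.~(\ref{upper}). Parts (i) and (ii) are established.

The upper bound in Eq.~(\ref{order}) follows at once. For the upper bound in
Eq.~(\ref{sharp}), we let $L\to\infty$ at fixed $z$, and then let $z$ decrease
to $1$. This does not increase $B$, and $(\ln z)/\lambda\to1/v$.

\subsection{Demonstration that the bound on the preparation time is optimal}

\emph{Dependence on $N$.} Start with $\lceil N/2\rceil$ atoms in trap $0$ and
$\lfloor N/2\rfloor$ atoms in trap $2$. Initially, $E\leq1$ and
$\Lambda(N_2)\geq\Lambda(N)-1$. The function $\Lambda(N_2)$ is increasing and
is changed only by bond $2$. Since $n_2\leq N_2$ and $w'\geq-w$,
\[
G'\Lambda(N_2)\geq-u'(1+n_1)-wn_1 .
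\]
Lemma~\ref{lem:comp} and Eq.~(\ref{ints}) give
$\av{\Lambda(N_2)}_t\geq\Lambda(N)-C(1+t)$. In the steady state, this
expectation is at most $B$. As $\Lambda(N_2)/\Lambda(N)$ takes values in
$[0,1]$,
\begin{equation}
D(t)\geq1-\frac{C(1+t)}{\Lambda(N)},\qquad\Lambda(N)\geq\ln N .
\label{lowN}
\end{equation}

\emph{Dependence on $L$.} Fix $\xi\in(0,1)$. For large $L$, put
$x=\lceil\xi L\rceil$ and $t=(1-\xi)(L-x)/v'$. Start from
$\ket{N-1,0,\dots,0,1}$. Let $\cL_{(x)}$ consist of the hopping and tunnelling
terms of bond $x$, and consider first the evolution under $\cL-\cL_{(x)}$. It
keeps $N-1$ atoms to the left of that bond and one atom to the right.
Lemma~\ref{lem:comp} was proved bond by bond, so it applies to this evolution as
well.

The function $W$ of the left part is initially zero, so Eq.~(\ref{ints}) gives
$\int_0^t\av{n_{x-1}}_sds\leq Btz^{2-x}$. For the single atom on the right, take
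$\theta>0$ and $Y=\sum_{j\geq x}e^{\theta(L-j)}n_j$, which is decreasing across
the remaining bonds. Checking the interior traps and the two ends, we find
\[
G'Y\leq\mu Y+w,\qquad\mu=u'(e^\theta-1)-w'(1-e^{-\theta})>0 .
\]
Hence $\av Y_s\leq(1+ws)e^{\mu s}$. Since $\mu/\theta\to v'$ as $\theta\to0$, we
can choose $\theta$ with $(1-\xi)\mu/v'\leq(1-\xi/2)\theta$. For $s\leq t$, it
follows that
\[
\av{n_x}_s\leq(1+wt)\,e^{-\xi\theta(L-x)/2}.
\]

We now restore the bond. Let $P$ project onto $n_{x-1}=n_x=0$. Then
$\cL_{(x)}(P\varrho P)=0$, and $\cL_{(x)}$ has norm at most $CN^2$ with respect
to the trace norm. The gentle measurement lemma (\cite{winter}) states that
$\|\varrho-P\varrho P\|_1\leq[8\Tr(1-P)\varrho]^{1/2}$. By Duhamel's formula,
the true and modified states at time $t$ therefore differ in trace norm by at
most
\[
CN^2\int_0^t\av{n_{x-1}+n_x}_s^{1/2}ds\leq C_\xi N^2e^{-L/C_\xi}.
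\]
Here the expectations refer to the modified evolution, and $C_\xi$ may also
depend on $\xi$. The modified state certainly has an atom at some $j\geq x$. In
$\rho_{SS}$, this event has probability at most $Bz^{1-x}$. After enlarging
$C_\xi$, we obtain
\begin{equation}
D(t)\geq1-C_\xi N^2e^{-L/C_\xi}.
\label{lowL}
\end{equation}

If $\ln N=o(L)$, the right side tends to $1$. Letting $\xi\to0$ then proves the
lower bound in Eq.~(\ref{sharp}). For the lower bound in Eq.~(\ref{order}), take
$\xi=1/2$. We use Eq.~(\ref{lowL}) when $L$ is large and
$\ln N\leq L/(4C_\xi)$, and Eq.~(\ref{lowN}) otherwise. This completes the
proof of Theorem~\ref{thm:main}. \qed

\section{Discussion of Results}

With an unbalanced drive, the trap array has a unique steady edge state at every
size. The lasers select the edge, and the initial populations play no role. When
only the right legs are driven and there is no tunnelling, this steady state is
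exactly the Fock state proposed in Ref.~\cite{caballar}, under both collective
and resolved emission. The two mechanisms nevertheless have very different
preparation times. For $N=L$, collective emission needs a time at least of order
$4^L/L^{5/2}$, while resolved emission needs a time of order $L$. Applications
to transport or energy storage in long arrays should therefore use the second
mechanism.

Theorem~\ref{thm:main} also proves, for interacting bosons with coherent
tunnelling, the coexistence of a uniform gap with a linearly growing relaxation
time that was found for one particle in Ref.~\cite{haga}. Bose enhancement
strengthens the localization. For $\Gamma^+>0$, independent atoms would leave a
fixed fraction outside the edge trap, whereas Eq.~(\ref{loc}) leaves at most $B$
atoms there on average. It does not shorten the order of the worst-case time,
because a single distant atom still has to cross the array at the unenhanced
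speed.

The results have some limitations. The constants $C$ and $\Delta$ have not been
optimized, and hard-core bosons are not covered. We do not know whether
Theorem~\ref{thm:main} remains true for $2|J|\geq\Gamma^--\Gamma^+$, or without
dephasing when $B\geq1/4$. For $J\neq0$, Eq.~(\ref{sharp}) confines the
asymptotic speed to an interval but does not establish cutoff. Finally, the
crossover between collective and resolved emission, in which part of the
interference between traps survives, remains open.

\end{document}
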